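\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Complex Random Energy Model: Zeros without Fluctuations]
{Complex Random Energy Model:\\ Zeros without Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60G50; Secondary: 82B44, 60E15, 30C15}
\keywords{Random energy model, zeros of random analytic functions,
concentration function, logarithmic potentials}

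\begin{abstract}
Let $\ZZZ_N(\beta)=\sum_{k=1}^N\exp(\beta\sqrt n X_k)$ be the partition
function of the random energy model, with $n=\log N$ and independent standard
normal energies $X_k$. Kabluchko and Klimovsky proved Derrida's formulas for
the limit of $\frac1n\log|\ZZZ_N(\beta)|$ at complex $\beta$ and for the
limiting distribution of the zeros of $\ZZZ_N$ by first identifying the
fluctuations of $\ZZZ_N(\beta)$ in every phase. We give a short, self-contained
proof which uses no distributional limit theorem. One moment estimate bounds
the fluctuations from above, one small ball estimate bounds them from below,
and the two exponents coincide. Correlations between the moduli and the phases
of the summands may be arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

In the approach of Lee and Yang~\cite{LY}, a phase transition is detected by
the complex zeros of the partition function as they close in on the real axis.
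Among disordered systems, a basic test case is Derrida's \emph{random energy
model} (REM)~\cite{D81}. Given independent real standard normal random
variables $X_1,X_2,\ldots$, its partition function is the entire function
\begin{equation}\label{eq:Z}
\ZZZ_N(\beta)=\sum_{k=1}^N\ee^{\beta\sqrt nX_k},
\qquad n=\log N,\quad \beta=\sigma+i\tau\in\C.
\end{equation}
Derrida~\cite{D91} predicted that $\frac1n\log|\ZZZ_N(\beta)|$ tends to the
continuous function
\begin{equation}\label{eq:p}
p(\beta)=
\begin{cases}
1+\frac12(\sigma^2-\tau^2), &\beta\in\overline B_1,\\
\sqrt2|\sigma|, &\beta\in\overline B_2,\\
\frac12+\sigma^2, &\beta\in\overline B_3,
\end{cases}
\end{equation}
where the three phases are
\begin{gather*}
B_2=\{2\sigma^2>1,\ |\sigma|+|\tau|>\sqrt2\},\qquad
B_3=\{2\sigma^2<1,\ \sigma^2+\tau^2>1\},\\
B_1=\C\setminus\overline{B_2\cup B_3}.
\end{gather*}
He also predicted that the zeros of $\ZZZ_N$ are asymptotically distributed as
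$\frac{n}{2\pi}\Delta p$.

Both predictions were proved by Kabluchko and Klimovsky~\cite{KK}. The obstacle
is that complex summands may cancel, and they overcame it by finding the
limiting law of $\ZZZ_N(\beta)$. This takes central limit theorems for
$2\sigma^2<1$ and $2\sigma^2=1$, complex saddle-point asymptotics, and, for
$2\sigma^2>1$, convergence to a stable law or to a Poisson zeta-function, which
must be constructed and shown to have no atoms. A smoothing argument and a
zero-free region around the origin then lead to the distribution of zeros. The
results were extended to the generalized REM in~\cite{KK2}. For branching
Brownian motion, Hartung and Klimovsky~\cite{HK} likewise deduced the phase
diagram from fluctuation theorems. Cancellation is also the main difficulty in
the recent work of Klimovsky and Nguyen~\cite{KN} on the spherical
Sherrington--Kirkpatrick model.

The purpose of this note is to show that, for the REM, the limiting laws can be
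dispensed with. The idea is the following. For $0\le x<\sqrt2$, about
$N^{1-x^2/2}$ summands in~\eqref{eq:Z} have modulus at least $N^{|\sigma|x}$.
They should spread the law of $\ZZZ_N(\beta)$ over a distance
$N^{|\sigma|x}\sqrt{N^{1-x^2/2}}$, and adding further independent terms cannot
make a law more concentrated. In the opposite direction, a moment of order
$r\le2$ bounds the spread by $N^{1/r+r\sigma^2/2}$. The best exponents agree:
\begin{equation}\label{eq:duality}
\sup_{0\le x<\sqrt2}\Big(|\sigma|x+\frac12-\frac{x^2}4\Big)
=\min_{0<r\le2}\Big(\frac1r+\frac{r\sigma^2}2\Big).
\end{equation}
Formula~\eqref{eq:p} results from comparing this exponent with that of the
expectation. The phases $B_2$, $B_3$ and all phase boundaries are handled by
one argument.

We state the results and discuss the origin of the tools in
Section~\ref{sec:results}. The log-partition function is treated in
Section~\ref{sec:log}, and the zeros in Section~\ref{sec:zeros}.

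\section{Statement of results}\label{sec:results}

\subsection{Notation}
We identify $\C$ with $\R^2$, with scalar product $\langle\cdot,\cdot\rangle$
and Lebesgue measure $\lambda$. Zeros are counted with multiplicities. We
assume throughout that $N\ge3$, so that $n\ge1$. The letter $C$ stands for
constants which do not depend on $N$.

\subsection{Result on zeros}
Let $\Xi_3$ be the restriction of $\lambda$ to $B_3$. Let $\Xi_{13}$ be arc
length on the two circular arcs forming $\overline B_1\cap\overline B_3$, and
let $\Xi_{12}$ be $\sqrt2|\tau|$ times arc length on the four segments forming
$\overline B_1\cap\overline B_2$. Put $\Xi=2\Xi_3+\Xi_{12}+\Xi_{13}$. The
following is \cite[Theorem~2.1]{KK}, where convergence in probability is
stated.

\begin{theorem}\label{theo:zeros}
If $f\colon\C\to\R$ is continuous and compactly supported, then
\[
\frac1n\sum_{\beta\in\C\colon\ZZZ_N(\beta)=0}f(\beta)
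\underset{N\to\infty}{\longrightarrow}\frac1{2\pi}\int_\C f\,\dd\Xi
\]
in $L^1$, and hence in probability.
\end{theorem}

\subsection{Result on the log-partition function}
Here we work in the more general model of~\cite{KK}. Fix $\rho\in[-1,1]$, and
let $(X,Y),(X_1,Y_1),\ldots$ be i.i.d.\ Gaussian vectors with standard
marginals and correlation $\rho$. Set
\begin{equation}\label{eq:Zrho}
W_k=\ee^{\sqrt n(\sigma X_k+i\tau Y_k)},\qquad
\ZZZ_N(\beta)=\sum_{k=1}^NW_k,\qquad
p_N(\beta)=\frac1n\log|\ZZZ_N(\beta)|.
\end{equation}
The choice $\rho=1$ gives back~\eqref{eq:Z}. The next statement is
\cite[Theorem~2.15]{KK}.

\begin{theorem}\label{theo:log}
For all $\beta\in\C$ and $\rho\in[-1,1]$, we have $p_N(\beta)\to p(\beta)$ as
$N\to\infty$, in probability and in $L^q$ for every $q\ge1$.
\end{theorem}

\subsection{Discussion and open questions}
The tools below are classical, and we include their proofs.
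Proposition~\ref{prop:upper} is an instance of the von Bahr--Esseen
inequality~\cite{vBE}. Non-integer moments were applied to complex weights on a
tree by Derrida, Evans and Speer~\cite{DES}, who assumed that moduli and phases
are independent. Medina-Espinosa and Moreno Flores~\cite{MM} simplified that
work and removed the assumption, except in the region corresponding to
$B_2\cap\{|\sigma|\le\sqrt2\}$. The minimization in~\eqref{eq:duality} is the
REM analogue of the one in these papers.

Lemma~\ref{lem:KR} is a planar form of the Kolmogorov--Rogozin
inequality~\cite{R}, and its proof adapts the Fourier method of
Esseen~\cite{E}. Concentration functions were used to bound random analytic
functions from below by Kabluchko and Zaporozhets~\cite{KZ} and by
Kabluchko~\cite{K}. There, the square root of the number of summands is
invisible on the logarithmic scale. In the REM it produces the term
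$\frac12-\frac{x^2}4$ in~\eqref{eq:duality}, and the main observation of this
note is that the resulting bound is sharp. Controlling very small values of
$\ZZZ_N$ through a single summand is an idea from~\cite{KK};
Proposition~\ref{prop:ui} is a shorter way to carry it out. The passage from
$p_N$ to the zeros follows~\cite{D91,KK}.

Our method does not yield the limiting laws or the local statistics of zeros
found in~\cite{KK}. We also leave aside the question, raised there, of almost
sure convergence.

\section{Proof of the result on the log-partition function}\label{sec:log}

Let $W,W'$ be independent copies of $W_1$, and let $D=W-W'$. Gaussian
integration gives, for $r>0$ and whatever the value of $\rho$,
\begin{equation}\label{eq:moments}
\E|W|^r=N^{r^2\sigma^2/2},\qquad
|\E\ZZZ_N(\beta)|=N^{h},\quad\text{where } h=1+\tfrac12(\sigma^2-\tau^2).
\end{equation}
Define the function $v$, which is the common value in~\eqref{eq:duality}, and
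the difference $w=h-v$:
\begin{equation}\label{eq:vw}
\begin{aligned}
v&=\tfrac12+\sigma^2, & w&=\tfrac12(1-\sigma^2-\tau^2),
&&\text{if }2\sigma^2\le1,\\
v&=\sqrt2|\sigma|, & w&=\tfrac12\big((\sqrt2-|\sigma|)^2-\tau^2\big),
&&\text{if }2\sigma^2\ge1.
\end{aligned}
\end{equation}
In these terms,
\begin{equation}\label{eq:pvw}
B_1=\{|\sigma|<\sqrt2,\ w>0\},\qquad p=v+w\ind_{B_1}.
\end{equation}

\subsection{The upper bound}
Put $m_N=\E\ZZZ_N(\beta)$ if $|\sigma|<\sqrt2$, and $m_N=0$ otherwise.

\begin{proposition}\label{prop:upper}
Let $r=2$ if $2\sigma^2\le1$, and $r=\sqrt2/|\sigma|$ otherwise. Then
\[
\E|\ZZZ_N(\beta)-m_N|^r\le4N^{rv}.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:moments} and the choice of $r$, we have $N\E|W|^r=N^{rv}$. If
$|\sigma|\ge\sqrt2$, then $r\le1$ and the claim follows from
$|\sum W_k|^r\le\sum|W_k|^r$. Otherwise $1<r\le2$. The difference between
$\ZZZ_N(\beta)$ and an independent copy of it has the law of
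$\sum_{k=1}^N\eps_kD_k$, where the $D_k$ are copies of the symmetric variable
$D$, the $\eps_k$ are fair signs, and all are independent. Applying Jensen's
inequality first to the copy and then to the signs, we get
\[
\E|\ZZZ_N(\beta)-m_N|^r
\le\E\Big|\sum_{k=1}^N\eps_kD_k\Big|^r
\le\E\Big(\sum_{k=1}^N|D_k|^2\Big)^{r/2}
\le N\E|D|^r\le4N\E|W|^r.\qedhere
\]
\end{proof}

\subsection{The lower bound}
We will twice use the fact that a normal variable has a bounded density modulo
$\pi$.

\begin{lemma}\label{lem:wrap}
If $\xi$ is real normal with arbitrary mean and standard deviation $s>0$, and
$g\ge0$ is measurable and $\pi$-periodic, then
$\E g(\xi)\le(1+1/s)\int_0^\pi g(y)\,\dd y$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the density of $\xi$. Each level set $\{\varphi>t\}$ is an
interval, and an interval of length $\ell$ contains at most $1+\ell/\pi$ points
of $y+\pi\Z$. Integration over $0<t<\max\varphi$ gives
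$\sum_{j\in\Z}\varphi(y+\pi j)\le\max\varphi+1/\pi\le1/s+1$. Now multiply by
$g(y)$ and integrate over $[0,\pi]$.
\end{proof}

\begin{lemma}\label{lem:KR}
Let $a,R>0$ and suppose that $\delta:=\P[|D|\ge a]>0$. Then, with an absolute
constant $C$,
\[
\P[|\ZZZ_N(\beta)|\le R]\le C\,\frac{1+R/a}{\sqrt{N\delta}}.
\]
\end{lemma}

\begin{proof}
Let $\psi(t)=\E\ee^{i\langle t,W\rangle}$, and let $\tilde D$ have the law of
$D$ conditioned on $|D|\ge a$. For $t\in\R^2$,
\[
|\psi(2t)|^2=1-2\,\E\sin^2\langle t,D\rangle
\le\exp\big(-2\delta\,\E\sin^2\langle t,\tilde D\rangle\big).
\]
Hence $|\psi(2t)|^N\le\E\exp(-N\delta\sin^2\langle t,\tilde D\rangle)$ by
Jensen's inequality. Let $G$ be a standard Gaussian vector in $\R^2$,
independent of everything else. Since
$\ee^{-2|z|^2}=\E\ee^{2i\langle G,z\rangle}$, we obtain
\[
\ee^{-2}\,\P[|\ZZZ_N(\beta)|\le R]
\le\E\ee^{-2|\ZZZ_N(\beta)/R|^2}
=\E\big[\psi(2G/R)^N\big]
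\le\E\ee^{-N\delta\sin^2\langle G/R,\tilde D\rangle}.
\]
Given $\tilde D$, the variable $\langle G/R,\tilde D\rangle$ is normal with
standard deviation at least $a/R$. By Lemma~\ref{lem:wrap}, the last
expectation is at most $(1+R/a)\int_0^\pi\ee^{-N\delta\sin^2y}\,\dd y$. The
integral is at most $3/\sqrt{N\delta}$, because $\sin y\ge2y/\pi$ on
$[0,\pi/2]$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\beta\ne0$ and $u<v$, then $\P[p_N(\beta)\le u]\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Choose $x\in[0,\sqrt2)$ with $u<|\sigma|x+\frac12-\frac{x^2}4$. By~\eqref{eq:vw},
we can take $x=2|\sigma|$ if $2\sigma^2<1$, and $x$ close to $\sqrt2$
otherwise. Put $a=N^{|\sigma|x}$ and $\delta=\P[|D|\ge a]$. If $\sigma\ne0$,
then, as $a\ge1$,
\[
\delta\ge\P[|W|\ge2a]\,\P[|W'|\le1]
=\frac12\,\P\Big[X\ge x\sqrt n+\frac{\log2}{|\sigma|\sqrt n}\Big]
=N^{-x^2/2+o(1)}.
\]
If $\sigma=0$, then $x=0$, $a=1$ and $|D|\le2$, so that
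$1+3\delta\ge\E|D|^2=2-2N^{-\tau^2}\to2$. Thus $\delta\ge N^{-x^2/2+o(1)}$ in
this case too. Lemma~\ref{lem:KR} with $R=N^u$ yields
\[
\P[p_N(\beta)\le u]
\le C\big(1+N^{u-|\sigma|x}\big)N^{-\frac12+\frac{x^2}4+o(1)},
\]
which tends to $0$ by the choice of $x$.
\end{proof}

\subsection{Uniform integrability}

\begin{proposition}\label{prop:ui}
For all $A,q\ge1$ there is $C=C(A,q)$ such that, for $N\ge3$ and
$|\sigma|\le A$,
\[
\E|p_N(\beta)|^q\le
\begin{cases}
C(1+1/|\tau|), &\tau\ne0,\\
C, &\tau=0.
\end{cases}
\]
\end{proposition}

\begin{proof}
By Jensen's inequality,
$\E\ee^{p_N(\beta)}\le(N\E|W|)^{1/n}=\ee^{1+\sigma^2/2}$. This bounds all
moments of the positive part of $p_N(\beta)$. For the negative part, let first
$\tau\ne0$. Let $\theta$ be the argument of $W_2+\dots+W_N$ (zero if the sum
vanishes); it is independent of $Y_1$. Then
\[
|\ZZZ_N(\beta)|\ge\big|\Im\big(\ee^{-i\theta}\ZZZ_N(\beta)\big)\big|
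=\ee^{\sigma\sqrt nX_1}\,|\sin(\tau\sqrt nY_1-\theta)|,
\]
and therefore
\[
-p_N(\beta)\le A|X_1|+\big|\log|\sin(\tau\sqrt nY_1-\theta)|\big|.
\]
By Lemma~\ref{lem:wrap}, applied conditionally on $\theta$, the $q$-th moment
of the last term is at most $(1+1/|\tau|)\int_0^\pi|\log\sin y|^q\,\dd y$, and
the integral is finite. If $\tau=0$, then $\ZZZ_N(\beta)\ge W_1>0$, and simply
$-p_N(\beta)\le A|X_1|$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:log}}
By Proposition~\ref{prop:upper}, the sequence $N^{-v}(\ZZZ_N(\beta)-m_N)$ is
tight. We use~\eqref{eq:moments} and~\eqref{eq:pvw} to compare $m_N$ with
$N^v$.

If $\beta\in B_1$, then $|m_N|=N^h$ with $h>v$. So $\ZZZ_N(\beta)/m_N\to1$ and
$p_N(\beta)\to h=p(\beta)$ in probability.

If $\beta\notin B_1$, then $\beta\ne0$ and $|m_N|\le N^v$. So
$N^{-v}\ZZZ_N(\beta)$ is tight, and $\P[p_N(\beta)\ge u]\to0$ for every $u>v$.
Together with Proposition~\ref{prop:lower}, this gives
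$p_N(\beta)\to v=p(\beta)$ in probability.

Finally, $p_N(\beta)$ is bounded in $L^{2q}$ by Proposition~\ref{prop:ui}, so
the convergence holds in $L^q$ as well.\hfill$\Box$

\section{Proof of the result on zeros}\label{sec:zeros}

\subsection{The Laplacian of $p$}

\begin{lemma}\label{lem:laplace}
For smooth, compactly supported $f$, we have
$\int_\C p\,\Delta f\,\dd\lambda=\int_\C f\,\dd\Xi$.
\end{lemma}

\begin{proof}
Let $S$ be the strip $\{2\sigma^2<1\}$. By~\eqref{eq:vw}, the functions $v$ and
$w$ have Lipschitz gradients, and $\Delta v=-\Delta w=2\cdot\ind_S$. Moreover,
$w$ is positive in $B_1$ and vanishes on $\partial B_1$, so its outward normal
derivative there is $-|\nabla w|$. By~\eqref{eq:pvw} and Green's formula,
\[
\int_\C p\,\Delta f\,\dd\lambda
=2\int_Sf\,\dd\lambda-2\int_{S\cap B_1}f\,\dd\lambda
+\int_{\partial B_1}f\,|\nabla w|\,|\dd\beta|.
\]
Up to a null set, $S\setminus B_1$ is $B_3$. By~\eqref{eq:vw}, $|\nabla w|$
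equals $1$ on the two arcs of $\partial B_1$ and $\sqrt2|\tau|$ on the four
segments.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:zeros}}
Take $\rho=1$. Let $\mu_N$ be $1/n$ times the counting measure of the zeros of
$\ZZZ_N$, let $\mu=\Xi/(2\pi)$, and write $\mu(f)=\int f\,\dd\mu$. Suppose
first that $f$ is smooth. For an entire function $F\not\equiv0$, the
distribution $\frac1{2\pi}\Delta\log|F|$ is the counting measure of its zeros;
see, e.g., \cite[Section~2.4]{HKPV}. This applies to $\ZZZ_N$, since
$\ZZZ_N(0)=N$. With Lemma~\ref{lem:laplace} and Fubini's theorem, we obtain
\[
\E|\mu_N(f)-\mu(f)|
\le\frac1{2\pi}\int_\C\E|p_N(\beta)-p(\beta)|\,|\Delta f(\beta)|\,
\lambda(\dd\beta).
\]
The integrand tends to $0$ pointwise by Theorem~\ref{theo:log}. By
Proposition~\ref{prop:ui} with $q=2$, it is bounded by
$C(1+|\tau|^{-1/2})|\Delta f(\beta)|$, which is integrable. Dominated
convergence proves the theorem for smooth $f$.

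Now let $f$ be merely continuous. Fix a smooth, compactly supported $\chi\ge0$
which equals $1$ on a neighborhood of the support of $f$. For each $\eps>0$,
mollification provides a smooth, compactly supported $f_\eps$ with
$|f-f_\eps|\le\eps\chi$. The smooth case, applied to $f_\eps$ and to $\chi$,
gives
\[
\limsup_{N\to\infty}\E|\mu_N(f)-\mu(f)|\le2\eps\mu(\chi).
\]
Letting $\eps\downarrow0$ finishes the proof.\hfill$\Box$

\end{document}
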